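\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\T}{\mathbb T}
\newcommand{\JJ}{\mathbb J}\newcommand{\ZZ}{\mathcal Z}\newcommand{\V}{\mathcal V}
\newcommand{\FF}{\mathcal F}\newcommand{\EE}{\mathcal E}\newcommand{\PP}{\mathcal P}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\dv}{\operatorname{div}}
\newtheorem{theorem}{Theorem}\newtheorem{lemma}{Lemma}
\newtheorem*{known}{Theorem}\newtheorem*{proposition}{Proposition}
\newtheorem*{lemA}{Technical lemma A}\newtheorem*{lemB}{Technical lemma B}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}\newtheorem*{remark}{Remark}

\begin{document}
\title{Generalized complex twistor spaces of Einstein four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ZZ\to M$ be the bundle of generalized complex structures compatible with the metric of an oriented Riemannian $4$-manifold. Deschamps defined a generalized almost complex structure on $\ZZ$, which is integrable on the component $\ZZ^{++}$ exactly when the metric is anti-self-dual and Ricci-flat. We show that a holomorphic Poisson structure along the fibres makes it integrable for every anti-self-dual Einstein metric. For compact $M$ this is optimal: for any other metric, no generalized complex structure on $\ZZ^{++}$ induces the tautological one. We treat all four components, allow a closed $3$-form, and extend the construction to all quaternionic K\"ahler manifolds and even-dimensional space forms.
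\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Generalized complex geometry, due to Hitchin \cite{Hit} and Gualtieri \cite{Gua}, treats complex and symplectic structures as two instances of one object on $TM\oplus T^*M$.

Twistor theory turns curvature conditions into integrability conditions. Its basic result is that of Atiyah, Hitchin and Singer \cite{AHS}: the twistor space of an oriented Riemannian $4$-manifold is complex exactly when the metric is anti-self-dual.

Deschamps \cite{Des} combined the two theories. His twistor space $\ZZ\to M$ has four components, with fibre $S^2\times S^2$, and carries a natural generalized almost complex structure. On $\ZZ^{++}$ this structure is integrable only for anti-self-dual \emph{Ricci-flat} metrics, so that the compact examples are covered by tori or K3 surfaces. Davidov \cite{Dav} added a $3$-form to the construction and found that integrability forces it to vanish.

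Both authors fix one structure on $\ZZ$ and test it. Here we consider all the generalized complex structures on $\ZZ$ that induce the tautological one, and call them twistorial. We obtain three results in dimension four.
\begin{itemize}
\item For compact $M$ without $3$-form, $\ZZ^{++}$ has a twistorial structure if and only if the metric is anti-self-dual and \emph{Einstein}. The structure is unique unless the metric is flat (Theorem \ref{t1}).
\item For any $M$ and any closed $3$-form, we determine when there is a twistorial structure coming from a horizontal distribution. The $3$-form need not vanish (Theorem \ref{t2}).
\item In general, twistorial structures correspond bijectively to the solutions of an explicit first order system on $M$ (Theorem \ref{t3}).
\end{itemize}
Section 5 shows that both hypotheses of Theorem \ref{t1}, compactness and the absence of a $3$-form, are needed.

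The last section concerns higher dimensions. For two quaternionic K\"ahler structures, Deschamps obtains integrability only if they commute or if the scalar curvature vanishes. We show that a twistorial structure always exists, as in Salamon's theorem \cite{Sal}. We also treat the full twistor space in dimension $2n\ge6$.

We do not classify the structures that come from no horizontal distribution when the $3$-form is nonzero, when $M$ is noncompact, or when $\dim M\ge 6$.

\section{Preliminaries}

\subsection{Generalized complex structures and integrability}
Let $M$ be a connected manifold with a closed real $3$-form $H$. On $\T M=TM\oplus T^*M$ we use the pairing and the Dorfman bracket
\[
\langle X+\xi,Y+\eta\rangle=\xi(Y)+\eta(X),\qquad
[X+\xi,Y+\eta]=[X,Y]+\mathcal L_X\eta-i_Yd\xi+H(X,Y,\cdot).
\]
Writing $x\cdot$ for the derivative along the vector part of $x$, one has
\begin{equation}\label{jac}
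[x,[y,z]]=[[x,y],z]+[y,[x,z]],\qquad
x\cdot\langle y,z\rangle=\langle[x,y],z\rangle+\langle y,[x,z]\rangle .
\end{equation}
If $L\subset\T M\otimes\C$ is an isotropic subbundle, the bracket of its sections is tensorial modulo $L$, and $N(x,y,z)=\langle[x,y],z\rangle$ is a $3$-form on $L$. We write $[L_1,L_2]$ for the span of the brackets of local sections of $L_1$ and $L_2$.

A \emph{generalized complex structure} is a maximal isotropic subbundle $L$ with $L\cap\bar L=0$ and $N=0$. We denote by $\JJ$ the real endomorphism with $(-i)$-eigenbundle $L$. The \emph{type} is the codimension of the projection of $L$ to $TM\otimes\C$.

\subsection{Bismut connections}
Let $g$ be a Riemannian metric with Levi-Civita connection $\nabla$. We identify vectors with $1$-forms, and a skew endomorphism $K$ with the $2$-form $g(K\cdot,\cdot)$. Put $X^\pm=X\pm g(X,\cdot)$. These elements span orthogonal subbundles $C^\pm$, and $\langle X^\pm,Y^\pm\rangle=\pm2g(X,Y)$.

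We equip $C^\pm\simeq TM$ with the connections $\nabla^\pm_XY=\nabla_XY\pm\frac12H(X,Y)$. Their curvatures are $R^\pm(X,Y)=[\nabla^\pm_X,\nabla^\pm_Y]-\nabla^\pm_{[X,Y]}$. Since $dH=0$, one has \cite{Bis}
\begin{equation}\label{pair}
g(R^+(X,Y)Z,T)=g(R^-(Z,T)X,Y).
\end{equation}
If $x,y$ have vector parts $X,Y$, then $[x,y]=\nabla_Xy-\nabla_Yx+\langle\nabla x,y\rangle+H(X,Y,\cdot)$. Hence, if $X,Y$ are $\nabla^+$-parallel at a point and $Z$ is $\nabla^-$-parallel there, then at that point
\begin{equation}\label{sync}
[X^+,Z^-]=0,\qquad [X^+,Y^+]=-H(X,Y)^+ .
\end{equation}
The map $X+\xi\mapsto X-\xi$ exchanges $C^+$ and $C^-$ and replaces $H$ by $-H$. So each statement about $C^+$ has a counterpart for $C^-$.

\subsection{``Classical'' twistor spaces in dimension 4}
Let $M$ be oriented of dimension $2n\geq4$. Let $Z^\pm\to M$ be the bundle of orthogonal complex structures inducing the given, respectively the opposite, orientation. The $(-i)$-eigenspaces form a holomorphic bundle $\ell$ on each fibre $\FF$. For local sections $a,b$ of $\ell$, the map $v\mapsto g(v\cdot a,b)$ kills $T^{0,1}\FF$ and identifies $T^{1,0}\FF$ with $\Lambda^2\ell^*$. A complex skew endomorphism $K$ defines a holomorphic vector field $K^\#$ on $\FF$ by $g(K^\#\cdot a,b)=g(Ka,b)$.

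Now let $n=2$. Let $(I_1,I_2,I_3)$ be a local frame of $\Lambda^+$ made of complex structures with $I_1I_2=I_3$. Repeated indices are summed, except in formulas written in a frame $(e_0,e_i=I_ie_0)$, where $e_0$ is a unit vector. In such formulas $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. For instance $I_i=e^{0i}+e^{jk}$, and the $J_i=e^{0i}-e^{jk}$ span $\Lambda^-$.

Write the $\Lambda^+$-component of $R^+(X,Y)$ as $F(X,Y)=F_i(X,Y)I_i$, and put
\[
F_i=U_{ij}I_j+B_i\quad(B_i\in\Lambda^-),\qquad W=U_0,\qquad \lambda=\tfrac13\tr U,\qquad \rho=I_iB_i .
\]
The subscript $0$ denotes the symmetric trace-free part. If $H=0$, then $U$ is symmetric, and $W,\lambda,\rho$ are nonzero multiples of the self-dual Weyl tensor, the scalar curvature $s$ and the trace-free Ricci tensor \cite{Bes}. In that case $g$ is anti-self-dual and Einstein exactly when $F_i=\lambda I_i$.

An element $A\in T^*M\otimes\Lambda^+$ is a triple of vectors $(\alpha_i)$, with $A(X)=g(\alpha_i,X)I_i$. Let $\EE$ be the subbundle defined by $I_i\alpha_i=0$. The orthogonal projection onto $\EE$ is
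\[
\PP(\alpha)_i=\alpha_i+\tfrac13I_iI_j\alpha_j .
\]
In terms of spinors, $TM\otimes\C=S\otimes S'$, $\Lambda^+\otimes\C=\operatorname{Sym}^2S$ and $\EE\otimes\C=\operatorname{Sym}^3S\otimes S'$. We write $FY$ for the triple $(F_iY)$, so that $F(\cdot,Y)=-FY$.

\begin{lemma}\label{l1}
{\rm a)} On a fibre $\FF$ of $Z^+$, the map sending $A$ to $(x\mapsto A(x)^\#)$ kills $\EE^\perp$ and is an isomorphism from $\EE\otimes\C$ onto $H^0(\FF,\ell^*\otimes T\FF)$.

{\rm b)} One has $\PP(FY)=0$ for all $Y$ if and only if $F_i=\lambda I_i$.
\end{lemma}

\begin{proof}
a) The map is equivariant and nonzero. Its target $H^0(\mathcal O(3))\otimes S'$ is irreducible and isomorphic to $\EE\otimes\C$, while $\EE^\perp\simeq TM$.

b) The condition says that $F_i=I_i\Xi$ for some endomorphism $\Xi$. As $F_i$ is skew, $\Xi^t=I_i\Xi I_i^{-1}$ for each $i$. So $\Xi$ commutes with the $I_i$ and is symmetric, hence scalar.
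\end{proof}

\section{``Generalized'' twistor spaces in dimension 4}

\subsection{Construction}
A linear generalized complex structure on $T_mM$ that preserves $C^\pm$ is a pair $u=(u_1,u_2)$ of orthogonal complex structures. Its $(-i)$-eigenspace is $L_u=\ell_1^+\oplus\ell_2^-$. These pairs form the bundle $\pi:\ZZ\to M$ of \cite{Des}, whose components are
\[
\ZZ^{\epsilon_1\epsilon_2}=Z^{\epsilon_1}\times_MZ^{\epsilon_2},\qquad \epsilon_j=\pm .
\]
We twist the bracket of $\T\ZZ$ by $\pi^*H$. Let $\V=\V_1\oplus\V_2$ be the vertical tangent bundle. It is isotropic in $\T\ZZ$, and $\V^\perp=T\ZZ\oplus\pi^*T^*M$. Thus $\V^\perp/\V=\pi^*\T M$, and this quotient has a tautological complex structure, equal to $u$ at the point $u$.

\begin{definition}
A \emph{twistorial structure} on a component of $\ZZ$ is a generalized complex structure $\JJ$ that preserves $\V$ and induces the tautological structure on $\V^\perp/\V$. It is \emph{split} if it also preserves $\mathcal H\oplus\pi^*T^*M$ for some complement $\mathcal H$ of $\V$ in $T\ZZ$.
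\end{definition}

Integrability is part of the definition. No connection is chosen, and the action of $\JJ$ on $\V$ is not prescribed.

\subsection{Comparison with earlier constructions}
Deschamps takes $H=0$, splits $\T\ZZ$ with the Levi-Civita connection, and adds the complex structure of the fibres to the tautological one.

\begin{known}[\cite{Des}]
This structure is integrable on $\ZZ^{++}$ if and only if $g$ is anti-self-dual and Ricci-flat. It is integrable on $\ZZ^{+-}$ if and only if $g$ has constant sectional curvature.
\end{known}

Davidov \cite{Dav} starts from a generalized metric, which amounts to an exact $H$, and uses the same connection with torsion on $C^+$ and on $C^-$. In dimension four he finds that integrability requires $H=0$ together with the conditions above. Whenever these structures are integrable, they are split twistorial structures.

When the connections are flat on the relevant bundles $\Lambda^\pm$, one is locally in the generalized hyperk\"ahler situation of Bredthauer \cite{Bre}, Glover and Sawon \cite{GS}, and Ren, Tang and Wu \cite{RTW}. Twistor spaces with fibre $S^2$ are studied in \cite{Pan,Des2}, the second paper using Bismut connections. Weyl geometry, which appears in Section 4.3, is used in \cite{Dav2} for ordinary almost complex structures on $\ZZ$.

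The ingredient added here is a bivector along the fibres. Deformation by a holomorphic Poisson structure is due to Gualtieri \cite{Gua}. A similar extra bivector absorbs part of the curvature in the work of Pol\'a\v cek and Siegel on double field theory \cite{PS}.

\subsection{Generalized complex structures on $\ZZ$}
In the next three statements $(M,g)$ is an oriented Riemannian $4$-manifold. The first one is our main result.

\begin{theorem}\label{t1}
Suppose that $M$ is compact and $H=0$. A twistorial structure exists:
\begin{enumerate}
\item[a)] on $\ZZ^{++}$ if and only if $g$ is anti-self-dual and Einstein;
\item[b)] on $\ZZ^{--}$ if and only if $g$ is self-dual and Einstein;
\item[c)] on $\ZZ^{+-}$, or on $\ZZ^{-+}$, if and only if $g$ has constant sectional curvature.
\end{enumerate}
Unless $g$ is flat, this structure is unique, and it is split.
\end{theorem}

Case a) now includes $S^4$, the real hyperbolic manifolds and, with the reversed orientation, $\C P^2$ and the complex hyperbolic surfaces. The existence part does not need compactness, as the next theorem shows.

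\begin{theorem}\label{t2}
Let $H$ be any closed $3$-form. Each component of $\ZZ$ has at most one split twistorial structure. It exists:
\begin{enumerate}
\item[a)] on $\ZZ^{++}$ if and only if either $H=0$ and $g$ is anti-self-dual and Einstein, or both $\nabla^+$ and $\nabla^-$ are flat on $\Lambda^+$;
\item[b)] on $\ZZ^{+-}$ if and only if locally $g=fg_0$ and $H=-*_{g_0}df$, where $g_0$ has constant sectional curvature and $f$ is a positive $g_0$-harmonic function.
\end{enumerate}
The other two components are obtained by reversing the orientation.
\end{theorem}

Both theorems rest on a description of all twistorial structures. Given $H$ and an orientation, write $H=*\theta$, and consider the following system for a section $A=(\alpha_i)$ of $\EE\otimes\C$, with $g$ extended bilinearly:
\begin{align}
\nabla^+_YA&=-\PP(FY)\quad\text{for all }Y,\tag{S1}\\
W&=\big(\tfrac32g(\alpha_i,\alpha_j)+\tfrac12g(\alpha_i,I_j\theta)\big)_0 .\tag{S2}
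\end{align}

\begin{theorem}\label{t3}
Twistorial structures on $\ZZ^{\epsilon_1\epsilon_2}$ correspond bijectively to pairs $(A^+,A^-)$, where $A^+$ solves {\rm(S1)}, {\rm(S2)} for $H$ and the orientation $\epsilon_1$, and $A^-$ solves them for $-H$ and the orientation $\epsilon_2$. The structure is split if and only if $A^+=A^-=0$.
\end{theorem}

\begin{remark}
Let $H=0$ and let $g$ be anti-self-dual and Einstein. Formula \eqref{ab} below shows that the split structure on $\ZZ^{++}$ is the structure of \cite{Des} deformed by the bivector
\[
\beta=\frac s{24}(z_1-z_2)^2\,\partial_{z_1}\wedge\partial_{z_2}
\]
on the fibres $\C P^1\times\C P^1$. For $s\ne0$ it has type $4$ on the diagonal $Z^+\subset\ZZ^{++}$ and type $0$, that is symplectic type, everywhere else.
\end{remark}

\section{Proofs}

\subsection{Technical lemmas}
In this subsection $\dim M=2n\geq4$ is arbitrary, and we work on one component of $\ZZ$.

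Fix $m\in M$. Choose two orthonormal frames near $m$, the first $\nabla^+$-parallel at $m$ and the second $\nabla^-$-parallel at $m$. Their connection forms $\omega^\pm$ satisfy $\omega^\pm=0$ and $d\omega^\pm=R^\pm$ at $m$. The frames trivialize $C^+$ and $C^-$, and identify the twistor space locally with $\mathcal U\times\FF_1\times\FF_2$.

The letters $a,b$ denote local holomorphic sections of $\ell_1$ over $\FF_1$, with coefficients in the first frame independent of the point of $\mathcal U$. The letter $c$ denotes such a section of $\ell_2$, in the second frame. For sections $x,y$ of $\pi^*\T M$ and vertical fields $v,v'$, the definition of the bracket gives
\begin{equation}\label{br}
[x+v,y+v']=[x,y]_M+v\cdot y-v'\cdot x+\langle d_\FF x,y\rangle+x\cdot v'-y\cdot v+[v,v']_\FF .
\end{equation}
The subscripts $M$ and $\FF$ mean that the other variables are frozen.

Modulo $\V^{0,1}$, the horizontal lift of $x$ for $(\nabla^+,\nabla^-)$ is $\hat x=x-\omega^+(x)^{\#1}-\omega^-(x)^{\#2}$, where $\#j$ refers to $\FF_j$. A linear map $w:L_u\to\V^{1,0}$ defines the isotropic bundle
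\[
L^0=\V^{0,1}\oplus\{\hat x+w(x):x\in L_u\}=L_1+L_2 ,
\]
where $L_1$ and $L_2$ are the preimages of $\ell_1^+$ and $\ell_2^-$. Call $w$ \emph{admissible} if, over each point of $M$ and for $j=1,2$, its restriction to $\ell_j$ is a holomorphic section of $\ell_j^*\otimes T\FF_j$ over $\FF_j$. In that case $[\V^{0,1},L^0]\subset L^0$.

\begin{lemA}
If $L$ is a twistorial structure, then $L\cap\V^\perp=L^0$ for a unique admissible $w$. The structure is split if and only if $w=0$.
\end{lemA}

\begin{proof}
Each local holomorphic section $x$ of $L_u$ has a lift $x+v_x$ in $L$, with $v_x$ vertical. For a section $v$ of $L\cap\V$, \eqref{br} gives
\[
0=N(v,x+v_x,y+v_y)=\langle v\cdot x,y\rangle .
\]
So $L\cap\V\subset\V^{0,1}$, and equality holds because the ranks agree. Hence $L\cap\V^\perp=L^0$ for a unique $w$, and we may take $v_x\in\V^{1,0}$.

For a holomorphic fibre coordinate $z$, the bracket $[\partial_{\bar z},x+v_x]=\partial_{\bar z}v_x$ lies in $L\cap\V^{1,0}=0$. So $w$ is holomorphic on the fibre over $m$. By \eqref{sync} and \eqref{br}, the value of $N$ at $m$ on the lifts of $a^+,b^+,c^-$ is $2g(w(c^-)\cdot a,b)$. Thus $w(\ell_2^-)\subset\V_2$, and symmetrically $w(\ell_1^+)\subset\V_1$. As the $\FF_j$ are compact and connected, $w|_{\ell_1}$ does not depend on $u_2$, nor $w|_{\ell_2}$ on $u_1$. So $w$ is admissible.

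If $w=0$, then $\JJ$ preserves the lift $\hat x$ of $\pi^*\T M$, so it is split. Conversely, let $\JJ$ be split. Then $L$ contains the $\mathcal H$-lift of $L_u$, so $w(x)$ depends only on the vector part of $x$, through a linear map defined on all of $TM$. For $X\in\ell_1\cap\ell_2$ we get $w(X^+)=w(X^-)\in\V_1\cap\V_2=0$. Every $X\in\ell_1$ lies in $\ell_2$ for some $u_2\in\FF_2$. Hence $w|_{\ell_1}=0$, and likewise $w|_{\ell_2}=0$.
\end{proof}

The next lemma shows that $L^0$ generates the structure.

\begin{lemB}
Let $w$ be admissible and put $K_j=L^0+[L_j,L_j]$. Suppose that:
\begin{enumerate}
\item[(i)] $[L_1,L_2]\subset L^0$;
\item[(ii)] $K_1$ and $K_2$ are isotropic;
\item[(iii)] $N(L_j,K_j,K_j)=0$ for $j=1,2$.
\end{enumerate}
Then $L=K_1+K_2$ is a twistorial structure, and the only one containing $L^0$. If $\dim_\C\FF_j=1$, then {\rm(iii)} follows from {\rm(i)} and {\rm(ii)}.
\end{lemB}

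\begin{proof}
By (i), $[L^0,L^0]\subset L$, and by (ii), $L^0$ is orthogonal to $L$. Take sections $x,x'$ of $L_1$ and $y,y'$ of $L_2$. By \eqref{jac} and (i),
\[
[x,[y,y']]=[[x,y],y']+[y,[x,y']]\in L .
\]
Thus $[L_1,K_2]\subset L$, and symmetrically $[L_2,K_1]\subset L$. Moreover $\langle[x,x'],[y,y']\rangle=-\langle x',[x,[y,y']]\rangle=0$, so $L$ is isotropic.

By \eqref{br}, the restriction to $\V$ of the bracket of the lifts of $a^+$ and $b^+$ is the form $2g(d_\FF a,b)$. These forms span $(\V_1^{1,0})^*$, and similarly for $j=2$. Therefore $L$ has maximal rank, $K_j/L^0\simeq(\V_j^{1,0})^*$ and $L\cap\V^\perp=L^0$. The graded pieces of $L$ for the filtration $\V\subset\V^\perp\subset\T\ZZ$ are $\V^{0,1}$, $L_u$ and $(\V^{1,0})^*$. Each meets its conjugate trivially, so $L\cap\bar L=0$. The resulting $\JJ$ preserves $\V$ and is tautological on $\V^\perp/\V$.

We have seen that $N(L_1,K_2,L)=0=N(L_2,K_1,L)$. Together with (iii), this gives $N(L^0,L,L)=0$, that is $[L^0,L]\subset L$. As $L=L^0+[L^0,L^0]$, the Jacobi identity gives $[L,L]\subset L$. Uniqueness holds because any involutive bundle containing $L^0$ contains $L$.

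Finally, $N(L^0,L^0,L)=0$ by isotropy. If $K_j/L^0$ has rank one, (iii) follows by skew-symmetry.
\end{proof}

Suppose now that $w(a^+)=v_a:=-A^+(a)^{\#1}$ and $w(c^-)=-A^-(c)^{\#2}$, where $A^\pm$ are $1$-forms on $M$ with values in the complex skew endomorphisms. Let $\tilde a,\tilde c$ be the lifts of $a^+,c^-$ to $L^0$. By \eqref{sync} and \eqref{br}, we have over $m$, modulo $\V^{0,1}$,
\begin{align}
[\tilde a,\tilde c]&=\big((\nabla^+_cA^+)(a)-R^+(a,c)\big)^{\#1}-\big((\nabla^-_aA^-)(c)-R^-(c,a)\big)^{\#2},\label{ac}\\
[\tilde a,\tilde b]&=\big(v_a\cdot b-v_b\cdot a-H(a,b)\big)^++2g(d_\FF a,b)+[v_a,v_b]_\FF-R^-(a,b)^{\#2}\label{ab}\\
&\qquad-\big(R^+(a,b)+(\nabla^+_aA^+)(b)-(\nabla^+_bA^+)(a)\big)^{\#1}.\notag
\end{align}

\subsection{Proof of Theorem \ref{t3}}
By Lemma \ref{l1}, the admissible maps $w$ correspond bijectively to pairs $(A^+,A^-)$ of sections of the bundles $\EE\otimes\C$ attached to the orientations $\epsilon_1,\epsilon_2$. By Lemma A, it remains to decide when $L^0$ is contained in a twistorial structure. By symmetry we only write the conditions on $A=A^+$, and we take $\epsilon_1=+$.

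The bracket \eqref{ac} lies in $\V^{1,0}$, so it must vanish. The spaces $\ell_2$ span $TM\otimes\C$. By Lemma \ref{l1}, its first term vanishes identically if and only if (S1) holds. So (S1) for $A^+$ and $A^-$ is necessary, and it is equivalent to condition (i) of Lemma B. We assume it from now on.

Take $a=(1,z)\otimes o$ and $b=(1,z)\otimes\iota$, where $(o,\iota)$ is a basis of $S'$. Denote $\partial_z$ by a prime. We normalize so that $g(a',b)=1=-g(a,b')$; all the other products of $a,b,a',b'$ vanish. Then $K^\#=g(Ka,b)\partial_z$. Put
\[
n_i=g(I_ia,b),\qquad\gamma=n_i\alpha_i,\qquad\varphi=g(\gamma,a),\qquad\psi=g(\gamma,b),
\]
so that $v_a=-\varphi\,\partial_z$ and $v_b=-\psi\,\partial_z$. Since $A\in\operatorname{Sym}^3S\otimes S'$, the numbers $g(\gamma,a')$ and $g(\gamma,b')$ are the polarizations $\frac13\varphi'$ and $\frac13\psi'$ of the cubics $\varphi$ and $\psi$. Hence
\[
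\gamma=\psi a'-\varphi b'+\tfrac13(\varphi'b-\psi'a),\qquad g(\gamma,\gamma)=\tfrac23(\varphi'\psi-\varphi\psi').
\]

By (S1), the last line of \eqref{ab} equals $+R^+(a,b)^{\#1}=U_{ij}n_in_j\,\partial_z$. So $\mu=[\tilde a,\tilde b]$ is, modulo $\V^{0,1}+\V_2$,
\[
\big(\psi a'-\varphi b'-H(a,b)\big)^++2\,dz+\big(U_{ij}n_in_j-\tfrac32g(\gamma,\gamma)\big)\partial_z .
\]
The vector $H(a,b)=\frac12n_jI_j\theta$ is orthogonal to $a$ and $b$, so it lies in $\ell_1$. Therefore
\[
\tfrac14\langle\mu,\mu\rangle=\big(U_{ij}-\tfrac32g(\alpha_i,\alpha_j)-\tfrac12g(\alpha_i,I_j\theta)\big)n_in_j .
\]
The point $(n_i)$ describes the conic $n_in_i=0$. So $\langle\mu,\mu\rangle=0$ for all $z$ if and only if (S2) holds. In particular (S2) is necessary.

Conversely, $K_1=L^0+\C\mu$. The section $\mu$ is orthogonal to $\tilde a$ and $\tilde b$ because $N$ is skew, and to $L_2$ by (i). So (S2) makes $K_1$ isotropic, and the same holds for $K_2$. Lemma B applies and gives a unique twistorial structure. \qed

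\subsection{Proof of Theorem \ref{t2}}
By Lemma \ref{l1}, $A=0$ solves (S1) if and only if $F_i=\lambda I_i$, and then it also solves (S2). Put $\Omega^+=I_i\otimes I_i$ and $\Omega^-=J_i\otimes J_i$, seen as $2$-forms with values in $\Lambda^\pm\subset\operatorname{End}(TM)$. By Theorem \ref{t3}, a split structure exists on $\ZZ^{+\epsilon}$, and is then unique, exactly when
\begin{equation}\label{split}
\nabla^+\text{ has curvature }\lambda\Omega^+\text{ on }\Lambda^+,\qquad
\nabla^-\text{ has curvature }\lambda'\Omega^\epsilon\text{ on }\Lambda^\epsilon,
\end{equation}
for some functions $\lambda,\lambda'$. Here curvatures are viewed as $2$-forms with values in $\Lambda^\pm$.

Consider the torsion-free Weyl connection
\[
\nabla^\theta_XY=\nabla_XY+\tfrac12\big(\theta(X)Y+\theta(Y)X-g(X,Y)\theta\big),\qquad\nabla^\theta g=-\theta\otimes g .
\]
If $\theta=e^0$ at a point, the skew parts of $\nabla^\theta_{e_i}-\nabla_{e_i}$ and $\nabla^\pm_{e_i}-\nabla_{e_i}$ are $\frac14(I_i+J_i)$ and $\pm\frac14(I_i-J_i)$. They vanish in the direction $e_0$. Hence $\nabla^\pm=\nabla^{\pm\theta}$ on $\Lambda^+$, and $\nabla^-=\nabla^\theta$ on $\Lambda^-$.

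a) Assume \eqref{split} with $\epsilon=+$. By \eqref{pair}, $\lambda'=\lambda$. Since $\nabla^{\pm\theta}\Omega^+=\mp\theta\otimes\Omega^+$, the second Bianchi identity gives $(d\lambda\mp\lambda\theta)\wedge\Omega^+=0$ for both signs. So $\lambda$ is constant and $\lambda\theta=0$. If $\lambda\ne0$, then $H=0$ and $g$ is anti-self-dual and Einstein. If $\lambda=0$, both connections are flat on $\Lambda^+$. Conversely, each of these cases gives \eqref{split}.

b) For $\epsilon=-$, \eqref{split} says that the curvature of $\nabla^\theta$ is $\frac12d\theta\otimes\mathrm{Id}+\lambda\Omega^++\lambda'\Omega^-$. The first Bianchi identity then reads
\[
\tfrac12\sum_{\text{cyclic in }X,Y,Z}d\theta(X,Y)g(Z,T)+3(\lambda-\lambda')\operatorname{vol}(X,Y,Z,T)=0 .
\]
Taking the trace in $Z,T$ gives $d\theta=0$, and then $\lambda=\lambda'$. Locally write $\theta=-d\log f$. Then $\nabla^\theta$ is the Levi-Civita connection of $g_0=f^{-1}g$. Its curvature is $\lambda(\Omega^++\Omega^-)$, so $g_0$ has constant sectional curvature by Schur's lemma. Finally $H=*\theta=-*_{g_0}df$, and $dH=0$ says that $f$ is harmonic. The converse follows from the same identifications. \qed

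\subsection{Proof of Theorem \ref{t1}}
Flat metrics satisfy all the conditions of the theorem. So, in view of Theorems \ref{t2} and \ref{t3}, it suffices to prove the following.

\begin{proposition}
If $M$ is compact, $H=0$, and $A$ solves {\rm(S1)} and {\rm(S2)}, then $A=0$ or $g$ is flat.
\end{proposition}

For a real $A\in\EE$ put $G_{ij}=g(\alpha_i,\alpha_j)$ and $|A|^2=\tr G$. The relation $I_i\alpha_i=0$ gives
\begin{equation}\label{alg}
I_jI_k\alpha_j=-2\alpha_k,\qquad I_iI_kI_l\alpha_i=2I_k\alpha_l-2I_l\alpha_k .
\end{equation}
A skew endomorphism $K$ with $\Lambda^+$-part $x_kI_k$ acts by $(K\cdot A)_i=K\alpha_i+2\varepsilon_{ikj}x_k\alpha_j$.

\begin{lemma}\label{l2}
Let $A\in\EE$ be real. There is a frame, which we call normal, in which $\alpha_i=a_ie_i$ with $a_1+a_2+a_3=0$. One has $|G_0|^2=\frac16|A|^4$. If $A\ne0$, its stabilizer $\mathfrak s\subset\mathfrak{so}(4)$ projects injectively to $\Lambda^+$, and $\dim\mathfrak s\le1$.
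\end{lemma}

\begin{proof}
Choose $(I_i)$ so that $G$ is diagonal. The vectors $v_1=I_1\alpha_1$, $v_2=I_2\alpha_2$, $v_3=I_3\alpha_3$ have sum zero, so $v_1\wedge v_2=v_2\wedge v_3=v_3\wedge v_1$. As the $\alpha_i$ are mutually orthogonal, this decomposable bivector is orthogonal to each $I_i$. It therefore vanishes, and the $v_i$ are multiples of one unit vector $e_0$. This gives the normal form.

Since $\sum a_i^4=\frac12(\sum a_i^2)^2$, we get $|G_0|^2=\frac16|A|^4$. For $A\neq0$, the projection of $\mathfrak s$ to $\Lambda^+$ preserves $G_0\ne0$, so it has dimension at most $1$. The projection is injective because the nonzero elements of $\Lambda^-$ are invertible.
\end{proof}

\begin{proof}[Proof of the proposition]
We compute at a point where the $I_i$ are parallel. The gradient of a function $f$ is written $\nabla f$, and $|\rho|^2=\tr\rho^2=-\tr B_iB_i$.

\smallskip\noindent
\emph{Step 1: consequences of {\rm(S1)}.} Let $A$ be a real solution of (S1). As $I_jF_j=\rho-3\lambda$, this equation reads
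\[
\nabla_Y\alpha_i=-M_iY,\qquad M_i=W_{ij}I_j+B_i+\tfrac13I_i\rho .
\]
Differentiating (S1) and using the second Bianchi identity gives
\[
R(Y,Z)\cdot A=\PP\big(X\mapsto(\nabla_XF)(Y,Z)\big).
\]
Both sides are $2$-forms in $(Y,Z)$, and we take the coefficient of $I_l$. By the pair symmetry of $R$, the left side gives $F_l\cdot A$, so
\begin{equation}\label{int}
F_l\alpha_i+2\varepsilon_{ikj}U_{kl}\alpha_j=\nabla U_{il}+\tfrac13I_iI_j\nabla U_{jl}.
\end{equation}
The trace in $i,l$ is $F_i\alpha_i=2\nabla\lambda$. On the other hand, (S1) gives $\nabla|A|^2=2F_i\alpha_i$. We obtain an analogue of Hamilton's identity for steady Ricci solitons:
\begin{equation}\label{ham}
|A|^2-4\lambda\ \text{ is constant.}
\end{equation}

\smallskip\noindent
\emph{Step 2: non-real solutions.} Write $A=A'+iA''$. Then $A'$ solves (S1) and $A''$ is parallel. Suppose $A''\ne0$. The curvature takes its values in the stabilizer of $A''$. If this stabilizer is zero, $g$ is flat.

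Otherwise it is a parallel line bundle, by Lemma \ref{l2}. By pair symmetry, $R$ is then a multiple of $\sigma\otimes\sigma$, where $\sigma$ is a local unit section. Taking the trace, $R=\lambda R_\circ$ with $R_\circ$ parallel. By (S1), $\Delta A'=\tr\nabla^2A'$ is then linear in $d\lambda$. So \eqref{ham} gives
\[
2\Delta\lambda=\tfrac12\Delta|A'|^2=|\nabla A'|^2+g(\xi,\nabla\lambda)
\]
for a smooth vector field $\xi$. By the strong maximum principle, $\lambda$ is constant and $\nabla A'=0$. Lemma \ref{l1} gives $F_i=\lambda I_i$. As $R$ has rank at most one, $\lambda=0$, and $g$ is flat.

From now on $A$ is real and not identically zero, and we seek a contradiction.

\smallskip\noindent
\emph{Step 3: $|A|^2=4\lambda$.} Put
\[
\delta=g(I_l\nabla W_{il},\alpha_i),\qquad p=g(\rho\alpha_i,\alpha_i),\qquad q=W_{ij}G_{ij}.
\]
We compute $\delta$ in two ways. First, apply $I_l$ to \eqref{int} and pair with $\alpha_i$. By \eqref{alg}, the right side gives $\delta-\frac23\delta$. The first term on the left gives $p-3\lambda|A|^2$. In a normal frame $a_ia_j=a_k^2-\frac12|A|^2$, so the second term gives
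\[
4\sum_kU_{kk}\big(a_k^2-\tfrac12|A|^2\big)=4q-2\lambda|A|^2 .
\]
Thus $\frac13\delta=p+4q-5\lambda|A|^2$.

Next, (S2) says $W=\frac32G_0$. Differentiating it, we get
\[
\delta=-\tfrac32\nabla_{I_l\alpha_i}G_{il}=\tfrac32\big(g(M_iI_l\alpha_i,\alpha_l)+g(M_lI_l\alpha_i,\alpha_i)\big).
\]
By \eqref{alg}, the three summands of $M_i$ contribute $-2q$, $0$ and $\frac23p$ to the first term. Since $I_l\rho I_l=\rho$, we have $M_lI_l=\frac43\rho$, and the second term is $\frac43p$. Thus
\[
\delta=3(p-q).
\]
Comparing the two expressions gives $q=\lambda|A|^2$. But $q=\frac32|G_0|^2=\frac14|A|^4$ by Lemma \ref{l2}. So the constant in \eqref{ham} is zero, and
\[
|A|^2=4\lambda,\qquad q=4\lambda^2,\qquad |W|^2=6\lambda^2,\qquad\delta=3p-12\lambda^2 .
\]

\smallskip\noindent
\emph{Step 4: an integral formula.} Consider the vector fields $\xi_+=U_{ij}I_j\alpha_i=W_{ij}I_j\alpha_i$ and $\xi_-=B_i\alpha_i$. By the second Bianchi identity, the self-dual and anti-self-dual parts of $F$ have the same codifferential. So the terms in which the derivative falls on the curvature are the same in $\dv\xi_+$ and $\dv\xi_-$, namely $-\delta$. Therefore
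\begin{align*}
\dv\xi_+&=-\delta-\tr(W_{ij}I_jM_i)=-\delta+4|W|^2,\\
\dv\xi_-&=-\delta-\tr(B_iM_i)=-\delta+\tfrac23|\rho|^2 .
\end{align*}
Let $\Gamma=\alpha_i\otimes\alpha_i-\lambda\,\mathrm{Id}$, a trace-free symmetric endomorphism of $TM$. We have $\tr(\rho\Gamma)=p$ and, in a normal frame, $|\Gamma|^2=\sum a_i^4-4\lambda^2=4\lambda^2$. Hence
\[
\dv\big(\xi_-+\tfrac13\xi_+\big)=\tfrac23|\rho|^2-4p+24\lambda^2=\tfrac23|\rho-3\Gamma|^2 .
\]
Since $M$ is compact, $\rho=3\Gamma$.

\smallskip\noindent
\emph{Step 5: the equality case.} In a normal frame we now have $U=\operatorname{diag}(\frac32a_i^2-\lambda)$ and $B_i=-\frac12(I_i\rho+\rho I_i)=\frac32(2\lambda-a_i^2)J_i$. As $2\lambda=a_i^2-a_ja_k$, this gives
\begin{equation}\label{F}
F_i=2\lambda\,e^{0i}+(a_i^2+2a_ja_k)\,e^{jk}.
\end{equation}
It follows that $\PP(Fe_0)=0$ and
\[
\PP(Fe_1)=a_1\big(-a_1e_0,\ (a_2-2a_3)e_3,\ (2a_2-a_3)e_2\big)=a_1I_1\cdot A ,
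\]
and cyclically. In other words,
\begin{equation}\label{AA}
\PP(FY)=A(Y)\cdot A .
\end{equation}
So (S1) says that $A$ is parallel for the metric connection $\widetilde\nabla=\nabla+A$. In particular $A$ vanishes nowhere. The torsion of $\widetilde\nabla$ is $\widetilde T(X,Y)=A(X)Y-A(Y)X$, that is $\widetilde T(e_0,e_i)=\widetilde T(e_j,e_k)=-a_ie_i$. Its curvature is
\begin{equation}\label{Rt}
\widetilde R(X,Y)=R(X,Y)-[A(X),A(Y)]+A(\widetilde T(X,Y)).
\end{equation}
By \eqref{F}, the $\Lambda^+$-part of $\widetilde R(e_0,e_i)$ is $-a_ja_kI_i$, and that of $\widetilde R(e_j,e_k)$ is zero.

Now $\widetilde R$ takes its values in $\mathfrak s$, which has dimension at most one. So at most one of the products $a_ja_k$ is nonzero. After relabelling, and rescaling $g$ by a constant, we may assume $(a_1,a_2,a_3)=(1,-1,0)$. Then $\mathfrak s$ is spanned by $\sigma=I_3+3J_3$, and $\widetilde R=e^{03}\otimes\sigma$. This holds in every normal frame with these values of the $a_i$, and parallel transport preserves such frames. So $\widetilde R$ and $\widetilde T$ are both $\widetilde\nabla$-parallel.

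A complete simply connected Riemannian manifold carrying a metric connection with parallel torsion and curvature is homogeneous. It is the homogeneous space of the Lie algebra spanned by the holonomy algebra and the tangent space, with $[\sigma,X]=\sigma X$ and $[X,Y]=-\widetilde T(X,Y)-\widetilde R(X,Y)$ (\cite{AS}, \cite[Ch.~X]{KN}). For the universal cover $\widetilde M$ we find $[e_1,e_2]=0$ and $[e_0,e_3]=-\sigma$, while $e_0,e_3,\sigma$ act on the ideal spanned by $e_1,e_2$ by
\[
\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\begin{pmatrix}0&-1\\-1&0\end{pmatrix},\qquad
\begin{pmatrix}0&2\\-2&0\end{pmatrix}.
\]
This Lie algebra is $\mathfrak{sl}_2(\R)\ltimes\R^2$. So $\widetilde M$ is the geometry $\mathbb F^4=(SL_2(\R)\ltimes\R^2)/SO(2)$.

The automorphism group of $(\widetilde M,g,A)$ has compact isotropy groups with Lie algebra $\mathfrak s$. It therefore contains $SL_2(\R)\ltimes\R^2$ with finite index. It also contains the deck group. So a finite cover of $M$ is a compact quotient of $\mathbb F^4$ by a discrete subgroup of $SL_2(\R)\ltimes\R^2$. But $\mathbb F^4$ has no compact quotient (\cite{Wall}, \cite[Ch.~7]{Hil}). This contradiction proves the proposition, and Theorem \ref{t1}.
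\end{proof}

\begin{remark}
Uniqueness does fail on a flat torus: any constant $A$ with $\psi=0$, in the notation of Section 4.2, solves (S1) and (S2).
\end{remark}

\section{Two examples}

Both examples were suggested by applying T-duality to the complex hyperbolic plane; see \cite{CG} for the transport of generalized complex structures by T-duality. We verify them directly.

\subsection{Compactness cannot be replaced by finite volume}
Give $\mathbb F^4$ the invariant metric for which the basis $e_0,\dots,e_3$ of Step 5 is orthonormal, and take $H=0$. The tensor $A=(e_1,-e_2,0)$ is killed by $\sigma$, so it extends to an invariant tensor.

The canonical connection $\widetilde\nabla$ of this homogeneous space has the torsion and curvature of Step 5. So $\widetilde\nabla-A$ is the Levi-Civita connection, and \eqref{Rt} gives back \eqref{F}. Then \eqref{AA} gives (S1), and $U=\operatorname{diag}(\frac32a_i^2-\lambda)$ gives (S2).

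Thus $\ZZ^{++}$ has an invariant twistorial structure, although the metric is neither Einstein nor anti-self-dual. It descends to the quotient by $\Gamma(3)\ltimes\mathbb Z^2$, where $\Gamma(3)\subset SL_2(\mathbb Z)$ is the principal congruence subgroup. This quotient is complete and has finite volume.

\subsection{A compact non-split example with $H\neq0$}
On $\R^4$ take the orthonormal coframe and the closed $3$-form
\[
e^0=dr,\quad e^1=e^rdx,\quad e^2=e^rdy,\quad e^3=e^{-2r}dt,\qquad H=2e^{123}.
\]
Then $\theta=2e^0$. The connection form of $\nabla^+$ takes the values $0$, $I_1$, $I_2$, $-\frac12I_3-\frac32J_3$ on $e_0,e_1,e_2,e_3$. Hence
\[
F_1=e^{01}-e^{23},\qquad F_2=e^{02}-e^{31},\qquad F_3=e^{03}+2e^{12}.
\]
Let $A=\frac13(-e_1,-e_2,2e_3)$. For $Y=e_0,e_1,e_3$, both sides of (S1) are equal to
\[
0,\qquad\tfrac13(e_0,-5e_3,-4e_2),\qquad\tfrac13(-2e_2,2e_1,4e_0)
\]
respectively. The case $Y=e_2$ follows by rotation in the plane $(x,y)$. Equation (S2) holds because $U=\operatorname{diag}(0,0,\frac32)$ and $\operatorname{diag}(-\frac16,-\frac16,\frac43)$ have the same trace-free part.

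The isometry $t\mapsto-t$ reverses both $H$ and the orientation. It carries $A$ to a solution for $-H$ and the opposite orientation. By Theorem \ref{t3}, $\ZZ^{+-}$ has a twistorial structure. It has no split one, since $U$ is not scalar.

All these data are invariant under the translations of $(x,y,t)$, the rotations of $(x,y)$, and the maps $(r,x,y,t)\mapsto(r+k,e^{-k}x,e^{-k}y,e^{2k}t)$. So the structure descends to the mapping torus of any matrix in $SL_3(\mathbb Z)$ with a real eigenvalue greater than $1$ and two non-real eigenvalues. These compact manifolds underlie the Inoue surfaces of type $S_M$.

\section{Arbitrary dimension}

Let $(M,g)$ have dimension $4n\ge8$, and let $D\subset\operatorname{End}(TM)$ be a quaternionic K\"ahler structure with local quaternionic frame $(I_i)$. The orthogonal projection of $R(X,Y)$ to $D$ is
\begin{equation}\label{qk}
\lambda\,g(I_iX,Y)I_i ,
\end{equation}
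where the constant $\lambda$ is a nonzero multiple of the scalar curvature \cite[Ch.~14]{Bes}.

Given two such structures $D_1,D_2$, let $\ZZ(M,D_1,D_2)$ be the bundle of pairs of complex structures $u_1\in D_1$, $u_2\in D_2$. Take $H=0$ and define twistorial structures as before. By \cite[Theorem 3]{Des}, the structure considered there is integrable if and only if $\lambda=0$ or $D_1$ commutes with $D_2$. This excludes the basic case $D_1=D_2$ with $\lambda\ne0$.

\begin{theorem}\label{t4}
For any two quaternionic K\"ahler structures on $(M,g)$, the space $\ZZ(M,D_1,D_2)$ carries a split twistorial structure.
\end{theorem}

\begin{proof}
Suppose first that $\lambda\ne0$. By \eqref{qk} and pair symmetry, the curvature operator acts on $D_1$ as a nonzero scalar. So the elements of $D_1$ are curvature endomorphisms, and they normalize $D_2$. The same holds with the roles exchanged, so $[D_1,D_2]\subset D_1\cap D_2$. As $D_1$ and $D_2$ are simple Lie algebras, they either coincide or commute.

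We use frames adapted to $D_1$ and $D_2$. Lemma B and formulas \eqref{ac}, \eqref{ab} then hold unchanged, the $\FF_j$ being now $2$-spheres. Take $w=0$.

At $u_1=I_1$, the restrictions to $\ell_1$ of the forms $g(I_i\cdot,\cdot)$ are $0,\Phi,i\Phi$, where $\Phi\ne0$. Moreover $I_2+iI_3$ kills $\ell_1$. For $a,a_1,a_2\in\ell_1$ and any $Y$, \eqref{qk} gives
\[
g(R(a,Y)a_1,a_2)=\lambda\,\Phi(a_1,a_2)\,g\big((I_2+iI_3)a,Y\big)=0 .
\]
So $R(a,Y)^{\#1}=0$, and likewise $R(c,Y)^{\#2}=0$. Thus \eqref{ac} vanishes, which is condition (i).

Formula \eqref{ab} reduces to $2\Phi(a,b)\xi-R(a,b)^{\#2}$, where $\xi$ spans $(\V_1^{1,0})^*$. If $D_1=D_2$, then by \eqref{qk} the last term is $\Phi(a,b)$ times a fixed vector. If $\lambda=0$ it vanishes. It also vanishes if $D_1$ and $D_2$ commute, since $D_2$ then preserves the isotropic space $\ell_1$. In all cases $K_1=L^0+\C(\xi+v)$ with $v\in\V_2$, which is isotropic. The same holds for $K_2$, and Lemma B applies.
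\end{proof}

We finish with the full twistor space of Section 3.1.

\begin{theorem}\label{t5}
Let $(M,g)$ be oriented of dimension $2n\ge6$, and let $H$ be a closed $3$-form. A component of $\ZZ$ carries a split twistorial structure if and only if $H=0$ and $g$ has constant sectional curvature. This structure is then unique.
\end{theorem}

\begin{proof}
Suppose that a split structure exists. By Lemma A, $w=0$. By \eqref{ab}, the value of $N$ on the lifts of three elements of $\ell_1$ is $-2H$ evaluated on them. So $H$ vanishes on every $\ell_1$ and, being real, on its conjugate. The spaces $\Lambda^3\ell_1$ and their conjugates span $\Lambda^3\C^{2n}$, because this representation of $SO(2n)$ is irreducible for $n\ge4$ and is the sum of two conjugate irreducible ones for $n=3$. Hence $H=0$.

Next, \eqref{ac} must vanish. Every isotropic plane lies in some $\ell_1$, so $g(R(a,Y)a,b)=0$ for all $Y$ whenever $a,b$ span an isotropic plane. The case $Y=b$ says that the Weyl tensor vanishes. The identity then becomes $\operatorname{Ric}(a,a)g(Y,b)=\operatorname{Ric}(a,b)g(Y,a)$. Thus $\operatorname{Ric}(a,a)=0$ for every null vector $a$, so $g$ is Einstein, and it has constant sectional curvature.

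Conversely, suppose that $H=0$ and that $g$ has constant sectional curvature, and take $w=0$. Then $R(a,Y)^{\#1}=0$ and $R(c,Y)^{\#2}=0$, so (i) holds. By \eqref{ab}, $K_1$ is spanned by $L^0$ and by sections $\xi+v$, where $v\in\V_2$ and $\xi$ is the pullback of a form on $Z^{\epsilon_1}$ that vanishes on the horizontal spaces and has type $(1,0)$ on the fibres. So $K_1$ is isotropic.

Since $\xi$ and $\xi'$ are pulled back from $Z^{\epsilon_1}$, we have $[\xi+v,\xi'+v']=[v,v']$. This field is vertical, hence orthogonal to $L^0$, which gives (iii). The same argument applies to $K_2$, and Lemma B gives existence and uniqueness.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} W. Ambrose, I. M. Singer, \emph{On homogeneous Riemannian manifolds}, Duke Math. J. 25 (1958), 647--669.
\bibitem{AHS} M. F. Atiyah, N. J. Hitchin, I. M. Singer, \emph{Self-duality in four-dimensional Riemannian geometry}, Proc. Roy. Soc. London A 362 (1978), 425--461.
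\bibitem{Bes} A. L. Besse, \emph{Einstein manifolds}, Springer, 1987.
\bibitem{Bis} J.-M. Bismut, \emph{A local index theorem for non K\"ahler manifolds}, Math. Ann. 284 (1989), 681--699.
\bibitem{Bre} A. Bredthauer, \emph{Generalized hyperk\"ahler geometry and supersymmetry}, Nucl. Phys. B 773 (2007), 172--183.
\bibitem{CG} G. Cavalcanti, M. Gualtieri, \emph{Generalized complex geometry and T-duality}, in: A celebration of the mathematical legacy of Raoul Bott, Amer. Math. Soc., 2010.
\bibitem{Dav} J. Davidov, \emph{Generalized metrics and generalized twistor spaces}, arXiv:1701.04032.
\bibitem{Dav2} J. Davidov, \emph{Product twistor spaces and Weyl geometry}, Proc. Amer. Math. Soc. 148 (2020), 3491--3506.
\bibitem{Des} G. Deschamps, \emph{Espace de twisteurs des structures complexes g\'en\'eralis\'ees}, arXiv:1209.5870.
\bibitem{Des2} G. Deschamps, \emph{Twistor space of a generalized quaternionic manifold}, arXiv:1601.03882.
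\bibitem{GS} R. Glover, J. Sawon, \emph{Generalized twistor spaces for hyperk\"ahler manifolds}, arXiv:1309.4759.
\bibitem{Gua} M. Gualtieri, \emph{Generalized complex geometry}, thesis, Oxford, arXiv:math/0401221.
\bibitem{Hil} J. A. Hillman, \emph{Four-manifolds, geometries and knots}, Geom. Topol. Monogr. 5, 2002.
\bibitem{Hit} N. J. Hitchin, \emph{Generalized Calabi--Yau manifolds}, Q. J. Math. 54 (2003), 281--308.
\bibitem{KN} S. Kobayashi, K. Nomizu, \emph{Foundations of differential geometry}, vol. II, Interscience, 1969.
\bibitem{Pan} R. Pantilie, \emph{Generalized quaternionic manifolds}, arXiv:1109.6475.
\bibitem{PS} M. Pol\'a\v cek, W. Siegel, \emph{Natural curvature for manifest T-duality}, J. High Energy Phys. 01 (2014), 026.
\bibitem{RTW} G. Ren, K. Tang, Q. Wu, \emph{Rank-3 generalized Clifford manifold and its twistor space}, arXiv:2603.09543.
\bibitem{Sal} S. Salamon, \emph{Quaternionic K\"ahler manifolds}, Invent. Math. 67 (1982), 143--171.
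\bibitem{Wall} C. T. C. Wall, \emph{Geometric structures on compact complex analytic surfaces}, Topology 25 (1986), 119--153.
\end{thebibliography}
\end{document}
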